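\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\diver}{\mathop{\rm div}\nolimits}
\newcommand{\rot}{\mathop{\rm rot}\nolimits}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\Vect}{\text{\upshape Vect}}
\newcommand{\SVect}{\text{\upshape SVect}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{One zero of the vorticity and the non-mixing\\ of the 3D Euler equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

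\begin{abstract}
We give a short proof of the theorem of Khesin, Kuksin and Peralta-Salas that, on a closed Riemannian $3$-manifold, a level set of energy and helicity contains infinitely many open sets which do not mix under the Euler flow. We observe that the largest modulus of the Jacobian determinant of the vorticity at its zeros is an everywhere continuous integral of motion. Rescaling one explicit $1$-form shows that this integral is unbounded on the level set. The proof needs no KAM theory, general position argument or plug construction. It works in the $C^k$-topology for non-integer $k>2$, for every helicity and every positive energy.
\end{abstract}

\section{Introduction}\label{s1}

A dynamical system with a nonconstant continuous first integral cannot be mixing. We apply this remark to the motion of an ideal fluid with prescribed energy and helicity.

Let $M$ be a closed oriented Riemannian $3$-manifold. The velocity $u$ and the pressure $p$ of an ideal fluid filling $M$ obey the Euler equation
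\begin{equation}\label{euler}
\partial_t u+\nabla_u u=-\nabla p\,,\qquad \diver u=0\,.
\end{equation}
Its solutions conserve energy and helicity, and by Kelvin's theorem their \emph{vorticity} $\rot u$ changes in time only by diffeomorphisms of $M$.

In dimension two, wandering solutions were found by Nadirashvili~\cite{Na} and Shnirelman~\cite{Sh}. In dimension three, Khesin, Kuksin and Peralta-Salas \cite[Theorem~6.4]{KKP} proved that, for non-integer $k>4$, the space of $C^k$ velocities of given helicity and given large energy contains countably many open sets such that no solution visits two of them. They distinguished these sets by the knot types of invariant tori of the vorticity, whose persistence comes from KAM theory. Cardona and Torres de Lizaur~\cite{CT} used contact geometry to obtain non-mixing in the $C^1$-topology, even within a homotopy class of nonvanishing vorticities.

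The work closest to ours is Khesin's note~\cite{Kh}. Following a suggestion in \cite[Remark~6.7]{KKP}, it separates open sets by the number of zeros of the vorticity. One starts with a vorticity all of whose zeros are nondegenerate, creates new zeros by inserting ``vortex plugs'' in flow boxes, and tunes a pair of opposite plugs to reach the given helicity and a large energy. The note also points out that the eigenvalues at a nondegenerate zero are locally defined continuous integrals, which may replace those of~\cite{KKP}; see \cite[Remark~3]{Kh}. The ideas of using zeros and their eigenvalues are thus due to these two papers.

To count zeros one has to control the vorticity on all of $M$, both initially and after each modification. Our point is that this work disappears if the count is replaced by a maximum. Let $\cD(V)$ be the largest modulus of the Jacobian determinant of a vectorfield $V$ at its zeros. This functional is continuous at \emph{every} $C^1$ field, because the zeros that a small perturbation can destroy have determinant $0$. Furthermore, a lower bound for $\cD$ requires the knowledge of a \emph{single} zero. We may therefore use vorticities that vanish outside one chart, cut them off arbitrarily, and ignore the zeros which the cut-offs create.

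In this way we prove that \emph{for non-integer $k>2$, each level set of positive energy and arbitrary helicity contains infinitely many disjoint non-empty $C^k$-open sets invariant under the Euler flow}, see Theorem~\ref{main}. This contains \cite[Theorem~6.4]{KKP} and removes the assumption that the energy is large. Apart from the classical properties of Eq.~\eqref{euler}, we use only the Helmholtz decomposition and the implicit function theorem.

Section~\ref{s2} fixes the notation and recalls how a $1$-form determines a velocity field. The functional $\cD$ is studied in Section~\ref{s3}, and it is applied to the Euler equation in Section~\ref{s4}.

\section{Divergence-free vectorfields and $1$-forms}\label{s2}

We write $(\cdot,\cdot)$ for the smooth metric of $M$, $\mu$ for its volume form, and $u^\flat=(u,\cdot)$ for the $1$-form dual to a vectorfield $u$. The space of $C^k$ vectorfields (a H\"older space if $k$ is not an integer) is denoted by $\Vect^k(M)$, and its subspace of divergence-free fields by $\SVect^k(M)$. The vorticity, the \emph{energy} and the \emph{helicity} of $u$ are given by
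$$
i_{\rot u}\mu=du^\flat\,,\qquad \cE(u)=\int_M(u,u)\,\mu\,,\qquad
\cH(u)=\int_M(u,\rot u)\,\mu=\int_M u^\flat\wedge du^\flat\,.
$$

By the Helmholtz decomposition (see e.g.~\cite{Ta}), every smooth $1$-form on $M$ is uniquely an $L^2$-orthogonal sum $\alpha=u^\flat+df$, where $u$ is a smooth divergence-free field and $df$ is a smooth exact form. We set $P\alpha:=u$. The operator $P$ is linear, and
\begin{equation}\label{P}
i_{\rot P\alpha}\,\mu=d\alpha\,,\qquad
\cH(P\alpha)=\int_M\alpha\wedge d\alpha\,,\qquad
\cE(P\alpha)\le\int_M|\alpha|^2\mu\,.
\end{equation}
Indeed, the first relation holds since $ddf=0$, the second since $\int_M df\wedge d\alpha=0$ by the Stokes theorem, and the third by orthogonality.

\section{A continuous invariant of vectorfields}\label{s3}

For $V\in\Vect^1(M)$ and $q\in M$, the covariant derivative $\nabla V(q)$ is an endomorphism of $T_qM$. The quantity
$$
J(V,q):=|\det\nabla V(q)|
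$$
is continuous on $\Vect^1(M)\times M$. If $V(q)=0$, then in any chart the matrix of $\nabla V(q)$ is the usual Jacobian matrix $DV(q)$.

\begin{definition}
For $V\in\Vect^1(M)$ we put
$$
\cD(V):=\max\{J(V,q):\ V(q)=0\}\,,
$$
with the convention that $\cD(V)=0$ if $V$ has no zeros.
\end{definition}

The maximum exists because the zero set is compact. The zeros may be degenerate and need not be isolated.

\begin{proposition}\label{prop}
The functional $\cD$ has the following properties:
\begin{enumerate}
\item $\cD(\Phi_*V)=\cD(V)$ for every $C^2$-diffeomorphism $\Phi$ of $M$.
\item $\cD$ is continuous on $\Vect^1(M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The field $W=\Phi_*V$ satisfies $W(\Phi(q))=D\Phi(q)V(q)$, so $\Phi$ maps the zeros of $V$ onto those of $W$. Differentiating this identity at a zero $q$ gives
$$
DW(\Phi(q))\,D\Phi(q)=D\Phi(q)\,DV(q)\,.
$$
Hence $J(W,\Phi(q))=J(V,q)$, which proves item~1.

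For item~2, let $V_n\to V$ in $\Vect^1(M)$. We first show that $L:=\limsup\cD(V_n)$ is at most $\cD(V)$. We may assume that $L>0$. By compactness, along a subsequence there are zeros $q_n$ of $V_n$ with $J(V_n,q_n)\to L$ and $q_n\to q\in M$. Then $V(q)=0$, so $L=J(V,q)\le\cD(V)$.

It remains to show that $\liminf\cD(V_n)\ge\cD(V)$. We may assume that $\cD(V)>0$. Let $q$ be a zero of $V$ with $J(V,q)=\cD(V)$, so that $DV(q)$ is invertible. By the implicit function theorem, applied in a chart to the $C^1$ map $(W,q')\mapsto W(q')$ at $(V,q)$, the fields $V_n$ with large $n$ have zeros $q_n\to q$. Therefore $\cD(V_n)\ge J(V_n,q_n)\to\cD(V)$.
\end{proof}

\section{A non-mixing theorem for the 3D Euler equation}\label{s4}

Fix a non-integer $k>2$. We use the following classical facts, see~\cite{EM,AK}. For $u\in\SVect^k(M)$, Eq.~\eqref{euler} has a unique solution $\cS_t(u)\in\SVect^k(M)$ with initial value $u$, defined on a maximal time interval around $0$. It has constant energy and helicity. The motion of the fluid particles from time $0$ to time $t$ is a $C^2$-diffeomorphism $\Phi_t$ of $M$, and Kelvin's theorem says that
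$$
\rot\cS_t(u)=(\Phi_t)_*\rot u\,.
$$
Since $\rot:\SVect^k(M)\to\Vect^1(M)$ is continuous, Proposition~\ref{prop} yields:

\begin{theorem}\label{integral}
The functional $u\mapsto\cD(\rot u)$ is a continuous integral of motion of the Euler equation on $\SVect^k(M)$.
\end{theorem}

We now show that this integral takes infinitely many values on each level set
$$
\Lambda_{e,h}:=\{u\in\SVect^k(M):\ \cE(u)=e,\ \cH(u)=h\}\,,\qquad e>0\,.
$$
The reason is that shrinking a $1$-form towards a point preserves the helicity, makes the energy small and makes $\cD$ large. The missing energy is then supplied by a field of zero helicity, as in \cite[Lemma~6.2]{KKP}.

\begin{lemma}\label{unbounded}
For any $e>0$ and $h\in\R$ there are smooth fields $u\in\Lambda_{e,h}$ with arbitrarily large $\cD(\rot u)$.
\end{lemma}

\begin{proof}
Let $B_r\subset\R^3$ be the open ball of radius $r$ about the origin. Identify an open subset of $M$ with $B_2$ by positively oriented coordinates $q=(x,y,z)$, so that $\mu=\rho\,dx\wedge dy\wedge dz$ with $\rho>0$. Forms with compact support in $B_2$ are extended to $M$ by zero.
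\medskip

\noindent{\bf Step 1} (the helicity). Consider the form
$$
\eta:=\tfrac12\,(x^2dy+y^2dz+z^2dx)\,,\qquad
d\eta=y\,dy\wedge dz+z\,dz\wedge dx+x\,dx\wedge dy\,.
$$
Take $\chi,\psi\in C_0^\infty(B_1)$ with disjoint supports, such that $\chi=1$ near the origin and $\psi\not\equiv0$. For $s\in\R$ put
$$
\alpha:=\chi\,\eta+\psi\,(dz+s\,x\,dy)\,.
$$
Since $f\theta\wedge d(f\theta)=f^2\,\theta\wedge d\theta$ for any function $f$ and $1$-form $\theta$, we have
$$
\int_M\alpha\wedge d\alpha=\int_{B_1}\chi^2\,\eta\wedge d\eta+s\int_{B_1}\psi^2\,dx\wedge dy\wedge dz\,.
$$
The coefficient of $s$ is positive, and we fix $s$ so that the sum equals $h$.
\medskip

\noindent{\bf Step 2} (shrinking). For $0<r<1$ let $\alpha_r$ be the pull-back of $\alpha$ under the map $q\mapsto q/r$. By change of variables, $\int_M\alpha_r\wedge d\alpha_r=h$. The form $\alpha_r$ is supported in $B_r$, whose volume is $O(r^3)$, and its coefficients are $O(r^{-1})$. Hence~\eqref{P} gives $\cE(P\alpha_r)=O(r)$. From now on $r$ is so small that $\cE(P\alpha_r)<e$.
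\medskip

\noindent{\bf Step 3} (the energy). Let $\beta:=\varphi\,dz$, where $\varphi\in C_0^\infty(B_2\setminus\overline B_1)$ and $\varphi\not\equiv0$. Then $\beta\wedge d\beta=0$. Also $d\beta\not\equiv0$ because $\partial_x\varphi\not\equiv0$, and so $P\beta\ne0$. Set
$$
u:=P(\alpha_r+\lambda\beta)\,,\qquad\lambda\in\R\,.
$$
As $\alpha_r$ and $\beta$ have disjoint supports, \eqref{P} shows that $\cH(u)=h$ for every $\lambda$. The energy $\cE(P\alpha_r+\lambda P\beta)$ is continuous in $\lambda$, is less than $e$ at $\lambda=0$, and tends to infinity with $\lambda$. We choose $\lambda$ so that it equals $e$. Then $u\in\Lambda_{e,h}$.

Near the origin $\alpha_r+\lambda\beta=r^{-3}\eta$, so by~\eqref{P} we have there
$$
\rot u=r^{-3}\rho^{-1}\,(y\,\partial_x+z\,\partial_y+x\,\partial_z)\,.
$$
Thus the origin is a zero of $\rot u$, and
$$
\cD(\rot u)\ge J(\rot u,0)=\rho(0)^{-3}\,r^{-9}\,.
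$$
Since $r$ can be taken arbitrarily small, the lemma follows.
\end{proof}

\begin{theorem}\label{main}
Let $M$ be a closed oriented Riemannian $3$-manifold, let $k>2$ be a non-integer, and let $e>0$ and $h\in\R$. Then there are non-empty sets $\Gamma_a\subset\Lambda_{e,h}$, $a\in\Z$, open in $\Lambda_{e,h}$ for the $C^k$-topology and invariant under the Euler flow, such that
$$
\Gamma_a\cap\cS_t(\Gamma_b)=\emptyset
$$
whenever $a\ne b$, for as long as the solutions exist.
\end{theorem}

\begin{proof}
By Lemma~\ref{unbounded}, the functional $\cD(\rot u)$ takes on $\Lambda_{e,h}$ values $d_a$, $a\in\Z$, any two of which differ by more than $2$. The sets
$$
\Gamma_a:=\{u\in\Lambda_{e,h}:\ |\cD(\rot u)-d_a|<1\}
$$
are non-empty and pairwise disjoint. They are open and invariant by Theorem~\ref{integral} and the conservation of $\cE$ and $\cH$.
\end{proof}

In particular, the Euler flow on $\Lambda_{e,h}$ is neither topologically transitive nor mixing.

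\begin{remark}
On exact divergence-free $C^1$ fields, $\cD$ is a continuous invariant of volume-preserving diffeomorphisms which is not a function of the helicity. This agrees with the uniqueness theorem of~\cite{EPT}, which concerns continuously differentiable functionals whose derivative has a regular kernel. For nonvanishing fields on homology spheres, other continuous invariants independent of the helicity are studied in~\cite{CCT}.
\end{remark}

\begin{remark}
The functional $\cD$ vanishes near any field without zeros, and it involves second derivatives of the velocity. So our argument does not give the criterion in terms of integrability spectra \cite[Theorem~6.5]{KKP}, the results on neighbourhoods of integrable steady flows in~\cite{KKP,KKP2}, or the statements in the $C^1$-topology in~\cite{CT,Kh}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AK}
V.I. Arnold and B.A. Khesin,
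\textit{Topological Methods in Hydrodynamics}, Springer-Verlag, New York 1998.

\bibitem{CCT}
R. Cardona, J. Chaidez and F. Torres de Lizaur,
\textit{On dynamical invariants of coadjoint orbits of 3D volume-preserving diffeomorphisms}, arXiv:2510.12606.

\bibitem{CT}
R. Cardona and F. Torres de Lizaur,
\textit{Contact type solutions and non-mixing of the 3D Euler equations}, arXiv:2312.03514.

\bibitem{EM}
D.G. Ebin and J. Marsden,
\textit{Groups of diffeomorphisms and the motion of an incompressible fluid}, Ann. of Math. 92 (1970) 102--163.

\bibitem{EPT}
A. Enciso, D. Peralta-Salas and F. Torres de Lizaur,
\textit{Helicity is the only integral invariant of volume-preserving transformations}, Proc. Natl. Acad. Sci. USA 113 (2016) 2035--2040.

\bibitem{Kh}
B. Khesin,
\textit{The Euler non-mixing made easy}, arXiv:2402.08836.

\bibitem{KKP}
B. Khesin, S. Kuksin and D. Peralta-Salas,
\textit{KAM theory and the 3D Euler equation}, Adv. Math. 267 (2014) 498--522; arXiv:1401.5516.

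\bibitem{KKP2}
B. Khesin, S. Kuksin and D. Peralta-Salas,
\textit{Global, local and dense non-mixing of the 3D Euler equation}, Arch. Ration. Mech. Anal. 238 (2020) 1087--1112.

\bibitem{Na}
N. Nadirashvili,
\textit{Wandering solutions of the two-dimensional Euler equation}, Funct. Anal. Appl. 25 (1991) 220--221.

\bibitem{Sh}
A. Shnirelman,
\textit{Evolution of singularities, generalized Liapunov function and generalized integral for an ideal incompressible fluid}, Amer. J. Math. 119 (1997) 579--608.

\bibitem{Ta}
M. Taylor,
\textit{Partial Differential Equations I}, Springer-Verlag, New York 1996.

\end{thebibliography}
\end{document}
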